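\documentclass[12pt,leqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\diam{\operatorname{diam}}
\def\area{\operatorname{area}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Julia sets of regularly growing functions]{An elementary proof that the
Julia set of a regularly growing entire function has dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37F10 (primary), 30D05, 30D15 (secondary)}

\begin{document}
\begin{abstract}
Bergweiler and Karpi\'nska proved that the escaping points in the Julia set of a
regularly growing entire function form a set of Hausdorff dimension~$2$. We give a
short proof, based on the Poisson--Jensen formula, Schwarz's lemma, Rouch\'e's
theorem and Harnack's inequality.
\end{abstract}
\maketitle

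\section{Introduction and results}
Let $f$ be an entire function with iterates $f^n$. A point belongs to the Julia set
$J(f)$ if $(f^n)$ is normal in none of its neighbourhoods, and to the escaping set
$I(f)$ if its orbit tends to~$\infty$. We write $\dim$ for Hausdorff dimension,
$\area$ for planar Lebesgue measure, $D(a,r)$ for the disk $|z-a|<r$ and $M(r,f)$ for
the maximum of $|f|$ on the circle $|z|=r$.

By a theorem of McMullen~\cite{McMullen87}, the Julia sets of exponential maps have
dimension~$2$. Bara\'nski~\cite{Baranski08} and Schubert~\cite{Schubert07} obtained the
same for all functions of finite order in the Eremenko--Lyubich class;
see~\cite{BR} for a survey. Bergweiler and Karpi\'nska~\cite{BK} dispensed with all
assumptions on singular values. They required instead that
\begin{equation}\label{regular}
A\log M(r,f)\leq \log M(Cr,f)\leq B\log M(r,f)\quad\text{for}\ r\geq r_0,
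\end{equation}
with constants $A,B,C,r_0>1$. Our aim is a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{BK}}]\label{main}
If a non-constant entire function $f$ satisfies~\eqref{regular}, then
$\dim(I(f)\cap J(f))=2$.
\end{theorem}

The proof in~\cite{BK} has two parts. The first shows that $|zf'(z)/f(z)|$ is
comparable to $\log M(|z|,f)$ on a set of positive density where $|f|$ is large. It
uses the Fourier series method of Miles and Rossi~\cite{Miles96}, a lemma of Macintyre
and Fuchs~\cite{Fuchs40} and the fact that the Valiron deficient values have area zero.
The second part constructs a Cantor set. It uses the Ahlfors islands theorem, Koebe's
distortion theorem, McMullen's dimension estimate for nested sets~\cite{McMullen87}
and Zheng's theorem~\cite{Zheng06} on multiply connected Fatou components.

This approach was developed further by Bergweiler~\cite{Bergweiler12} for packing
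dimension, by Sixsmith~\cite{Sixsmith-genus} for certain functions of genus zero, and
recently by Cui~\cite{Cui} for functions of finite order that are bounded on a curve
tending to~$\infty$. These three papers also rely on the theorems of Ahlfors and Koebe,
and the last two on McMullen's estimate. Their results do not contain
Theorem~\ref{main}. For instance, \eqref{regular} allows orders less than~$\frac12$,
while Cui's hypothesis does not.

We keep the division into two parts, but need none of the results listed above. In the
first part, an integration along rays bounds the area integral of $|f'/f|$ from below,
and the Poisson--Jensen formula shows that this integral cannot be concentrated on a
small set. For $\alpha,\beta,\lambda>0$, let $T(r,\alpha,\beta,\lambda)$ be the set of
points $a$ with $r<|a|<2Cr$ such that
\begin{equation}\label{cond1}
|f(a)|>M(r,f),\qquad
\left|\frac{f'(a)}{f(a)}\right|\geq\alpha\,\frac{\log M(r,f)}{r}
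\end{equation}
and
\begin{equation}\label{cond2}
\left|\frac{f'(z)}{f(z)}\right|\leq\beta\,\frac{\log M(r,f)}{r}
\quad\text{for}\quad |z-a|<\frac{\lambda r}{\log M(r,f)} .
\end{equation}
The following result takes the place of \cite[Theorem~1.2]{BK}.

\begin{theorem}\label{logder}
For $f$ as in Theorem~\ref{main} there are $\alpha,\beta,\eta>0$ such that, for every
$\lambda>0$, we have $\area T(r,\alpha,\beta,\lambda)\geq\eta r^2$ for all large~$r$.
\end{theorem}

In the second part we use no inverse branches and no distortion estimates. To bound the
dimension it is enough that $f$ maps each of many small disks over an annulus, with a
controlled Lipschitz constant. A lower bound for covering sums then reproduces itself
by induction. That the resulting set lies in $J(f)$ follows from Harnack's inequality.

Two remarks at the end record by-products of the method. The points constructed are
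fast escaping, and the right inequality in~\eqref{regular} can be weakened to the
assumption of finite order.

\section{Consequences of the regularity condition}\label{secreg}
From now on $f$ is as in Theorem~\ref{main}, and we write
\[
L=L(r)=\log M(r,f).
\]
Then $L(r)\to\infty$. The left inequality in~\eqref{regular} excludes polynomials, so
$M(r,f)\geq2r$ for large~$r$. Applying the right inequality a fixed number of times, we
find a constant $K$ such that
\begin{equation}\label{doubling}
12\,L(18Cr)\leq KL(r)
\end{equation}
for large~$r$. This is the only form in which the right inequality is used.

We put a classical estimate \cite[p.~88]{Goldberg08} into a convenient shape.

\begin{lemma}\label{majorant}
For each large $r$ there are points $z_1,\dots,z_m$, not necessarily distinct, such
that $m\leq KL$ and
\[
\left|\frac{f'(z)}{f(z)}\right|\leq P(z):=\sum_{j=1}^m\frac1{|z-z_j|}
\quad\text{for}\ |z|\leq3Cr.
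\]
\end{lemma}

\begin{proof}
Let $S=6Cr$ and let $b_1,\dots,b_n$ be the zeros of $f$ in $D(0,S)$, with multiplicity.
The mean of $\log|f|$ over $|z|=S$ is non-decreasing in~$S$, hence bounded below as
$r\to\infty$. Thus the mean of $\bigl|\log|f|\bigr|=2\log^+|f|-\log|f|$ is at most
$2L(S)+O(1)$, and Jensen's formula gives $n\log3\leq L(3S)+O(1)$.

Differentiation of the Poisson--Jensen formula yields
\[
\frac{f'(z)}{f(z)}
=\frac1{2\pi}\int_0^{2\pi}\frac{2Se^{i\theta}\log|f(Se^{i\theta})|}{(Se^{i\theta}-z)^2}\,d\theta
+\sum_{k=1}^n\left(\frac1{z-b_k}+\frac{\overline{b_k}}{S^2-\overline{b_k}z}\right).
\]
Let $|z|\leq S/2$. Then $2S/(S-|z|)^2\leq 8/S\leq4/|z|$, so the first term has modulus
at most $9L(S)/|z|$ for large~$r$. Since $|S^2-\overline{b_k}z|\geq S|z-b_k|$, the $k$th
summand has modulus at most $2/|z-b_k|$. We may therefore list each $b_k$ twice and the
origin $\lceil9L(S)\rceil$ times. For large $r$ this gives $m\leq12L(3S)\leq KL$.
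\end{proof}

\section{Proof of Theorem~\ref{logder}}
Throughout this section $r$ is large, and $z_j$ and $P$ are as in Lemma~\ref{majorant}.

\subsection{An upper bound for area integrals}

\begin{lemma}\label{upper}
For every bounded measurable set $E\subset\C$ we have
\[
\int_E P\,dx\,dy\leq4KL\sqrt{\area E}.
\]
\end{lemma}

\begin{proof}
Among sets of given area, the integral of $1/|z-z_j|$ is largest for the disk centred
at~$z_j$. So each of the $m$ terms of $P$ contributes at most
$2\sqrt{\pi\area E}\leq4\sqrt{\area E}$.
\end{proof}

\subsection{A lower bound for area integrals}
Put
\[
G=\{z\in\C: r<|z|<2Cr,\ |f(z)|>M(r,f)\}.
\]

\begin{lemma}\label{lower}
We have
\[
\int_G\left|\frac{f'}{f}\right|dx\,dy\geq2(A-1)rL.
\]
\end{lemma}

\begin{proof}
The function $v=\max\{\log|f|-L,0\}$ is continuous, subharmonic and non-negative, and it
vanishes for $|z|\leq r$. By~\eqref{regular} its maximum on $|z|=Cr$ is at least
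$(A-1)L$. At points of this circle the Poisson kernel of $D(0,2Cr)$ is at most~$3$.
Hence
\begin{equation}\label{mean}
\int_0^{2\pi}v(2Cre^{i\theta})\,d\theta\geq\frac{2\pi}3(A-1)L .
\end{equation}
Given $\theta$, let $\rho(\theta)$ be the largest $\rho\in[r,2Cr]$ with
$v(\rho e^{i\theta})=0$. The segment $\{\rho e^{i\theta}:\rho(\theta)<\rho<2Cr\}$, which
may be empty, lies in~$G$, and on it $v=\log|f|-L$. Thus
\[
v(2Cre^{i\theta})\leq\int_{\{\rho:\,\rho e^{i\theta}\in G\}}
\left|\frac{f'(\rho e^{i\theta})}{f(\rho e^{i\theta})}\right|d\rho .
\]
Now integrate over $\theta$ and use~\eqref{mean}, noting that
$dx\,dy=\rho\,d\rho\,d\theta$ with $\rho>r$.
\end{proof}

\begin{remark}
Bergweiler \cite[Lemma~3.2]{Bergweiler12} bounds $|f'/f|$ from below by integrating
along circular arcs on which $\log|f|$ changes substantially. Cui
\cite[Lemma~2.5]{Cui} finds such arcs by means of a curve on which $f$ is bounded, and
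compares the resulting area integral with a bound from the Macintyre--Fuchs lemma. This
is the earlier argument closest to the present section. Using rays instead of circles
removes the need for any information on the minimum modulus, because every ray starts in
the disk where $v=0$.
\end{remark}

\subsection{Conclusion of the proof}\label{conclusion}
Let $\alpha=(A-1)/(4\pi C^2)$. As $\area G\leq4\pi C^2r^2$, the part of $G$ where
$|f'/f|<\alpha L/r$ contributes at most $(A-1)rL$ to the integral in Lemma~\ref{lower}.
On the remaining part $G'$ we have~\eqref{cond1}, and the three preceding lemmas give
\[
(A-1)rL\leq\int_{G'}P\,dx\,dy\leq4KL\sqrt{\area G'}.
\]
Thus $\area G'\geq3\eta r^2$, where $\eta=(A-1)^2/(48K^2)$.

Put $\beta=8K/\sqrt\eta$, let $\lambda>0$ and consider
\[
E_1=\left\{z\in G:P(z)>\frac{\beta L}{2r}\right\}
\quad\text{and}\quad
E_2=\bigcup_{j=1}^mD\left(z_j,\frac{2\lambda r}L\right).
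\]
Lemma~\ref{upper} shows that $\frac{\beta L}{2r}\area E_1\leq4KL\sqrt{\area E_1}$, that
is, $\area E_1\leq\eta r^2$. For large $r$ we also have
$\area E_2\leq4\pi K\lambda^2r^2/L\leq\eta r^2$. So $G'\setminus(E_1\cup E_2)$ has area
at least~$\eta r^2$.

If $a$ lies in this set and $|z-a|<\lambda r/L$, then $|z-z_j|\geq\frac12|a-z_j|$ for
all~$j$, and $|z|\leq3Cr$ for large~$r$. Therefore
\[
\left|\frac{f'(z)}{f(z)}\right|\leq P(z)\leq2P(a)\leq\frac{\beta L}r ,
\]
which is~\eqref{cond2}. This proves Theorem~\ref{logder}.\qed

\section{Two auxiliary results for the proof of Theorem~\ref{main}}
The first lemma is a standard step in proofs of Bloch's theorem. It replaces the Ahlfors
islands theorem.

\begin{lemma}\label{cover}
Let $0<p\leq q$ and $t>0$. Let $g$ be holomorphic in $D(a,4qt/p)$, with $g(a)=0$,
$|g'(a)|\geq p/t$ and $|g'|\leq q/t$. Then $|g'|\geq p/(2t)$ on $D=\overline{D(a,t)}$,
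and $g(D)\supset D(0,p/2)$.
\end{lemma}

\begin{proof}
Schwarz's lemma, applied to $g'-g'(a)$, gives $|g'-g'(a)|\leq p/(2t)$ on~$D$. This
proves the first claim. By integration, $|g(z)-g'(a)(z-a)|\leq p/2$ on $D$, so
$|g|\geq p/2$ on~$\partial D$. If $|w|<p/2$, then by Rouch\'e's theorem $g-w$ has as many
zeros in $D$ as~$g$, hence at least one.
\end{proof}

The second lemma is a variant of the argument by which Eremenko and
Lyubich~\cite{Eremenko92} showed that $I(f)\subset J(f)$ in their class. A related
criterion of Sixsmith \cite[Theorem~3.1]{Sixsmith-area} assumes less, but leaves open
that the point lies in a multiply connected Fatou component.

\begin{lemma}\label{julia}
Let $w_0\in I(f)$, $w_n=f^n(w_0)$ and $\gamma>0$. Suppose that $|w_n|>1$ and
\[
\left|\frac{w_nf'(w_n)}{w_{n+1}}\right|\geq\gamma\log|w_{n+1}|
\]
for all $n\geq0$. Then $w_0\in J(f)$.
\end{lemma}

\begin{proof}
Otherwise $f^n\to\infty$ uniformly on some disk $D(w_0,\delta)$. For large $n$ the
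function $\log|f^n|$ is then positive and harmonic there. By Harnack's inequality its
gradient at $w_0$ has length at most $(2/\delta)\log|w_n|$. With the chain rule we obtain
\[
\prod_{k=1}^n\bigl(\gamma\log|w_k|\bigr)
\leq\left|\frac{w_0\,(f^n)'(w_0)}{w_n}\right|
\leq\frac{2|w_0|}\delta\log|w_n| .
\]
So $\prod_{k=1}^{n-1}(\gamma\log|w_k|)$ stays bounded. This is impossible, since the
factors are positive and tend to~$\infty$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}
Take $\alpha,\beta,\eta$ from Theorem~\ref{logder}; necessarily $\alpha\leq\beta$. Put
\[
p=2(\pi+\log(3C)),\quad t=t(r)=\frac{pr}{\alpha L(r)},\quad
W(r)=\left\{z:\tfrac12r\leq|z|\leq3Cr\right\}.
\]
Note that $r/t\to\infty$ as $r\to\infty$.

\begin{lemma}\label{disks}
There are constants $c\in(0,1]$ and $\Lambda,\gamma>0$ such that for each large $r$ there
is a finite set $Z(r)$, with $N=N(r)\geq9c(r/t)^2$ elements, that has the following
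properties. Here $D_a=\overline{D(a,t)}$ and $r_a=|f(a)|$ for $a\in Z(r)$.
\begin{enumerate}
\item[(a)] The disks $D_a$ lie in $W(r)$ and have mutual distances at least~$t$.
\item[(b)] $r_a>M(r,f)$ and $f(D_a)\supset W(r_a)$.
\item[(c)] $|f'(z)|\leq\Lambda r_a/t$ for $z\in D_a$.
\item[(d)] $|zf'(z)/f(z)|\geq\gamma\log|f(z)|$ for $z\in D_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=p\beta/\alpha$ and $T=T(r,\alpha,\beta,4q/\alpha)$. Let $Z(r)$ be a maximal subset
of $T$ whose points have mutual distances at least~$3t$. Then (a) holds once $t\leq r/2$.
The disks $D(a,3t)$ cover~$T$, so $9\pi t^2N\geq\eta r^2$, and we can take
$c=\min\{1,\eta/(81\pi)\}$.

Let $a\in Z(r)$. Conditions~\eqref{cond1} and~\eqref{cond2} say that $r_a>M(r,f)$, that
$|f'(a)/f(a)|\geq p/t$, and that $|f'/f|\leq q/t$ in $D(a,4qt/p)$. In particular $f$ has
no zeros in this disk, and Lemma~\ref{cover} applies to the branch $g$ of
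$\log(f/f(a))$ with $g(a)=0$. By the choice of $p$ we have $\exp D(0,p/2)\supset W(1)$,
and (b) follows. On $D_a$ we have $|g|\leq q$ and $|f'|=r_a|g'e^g|$, which gives (c) with
$\Lambda=qe^q$. Finally, for $z\in D_a$ we have $|zg'(z)|\geq rp/(4t)=\alpha L/4$, while
$\log|f(z)|\leq KL$ by~\eqref{doubling}. So (d) holds with $\gamma=\alpha/(4K)$.
\end{proof}

Fix $s\in(0,2)$. Choose $R>2$ so large that for all $r\geq R$ Lemma~\ref{disks} applies,
$M(r,f)\geq2r$ and
\begin{equation}\label{many}
N\geq(\Lambda r/t)^s .
\end{equation}
This is possible because $N\geq9c(r/t)^2$ and $s<2$. For all $r\geq R$ simultaneously we
define compact sets by
\[
X_0(r)=W(r),\qquad
X_{n+1}(r)=\bigcup_{a\in Z(r)}\Bigl(D_a\cap f^{-1}\bigl(X_n(r_a)\bigr)\Bigr).
\]
By (a) and induction, $X_{n+1}(r)\subset X_n(r)$. By (b), $f$ maps $D_a\cap X_{n+1}(r)$
onto $X_n(r_a)$.

The next lemma replaces both Koebe's theorem and McMullen's estimate. Its proof is in the
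spirit of the classical covering argument for self-similar Cantor sets.

\begin{lemma}\label{content}
Let $n\geq0$ and $r\geq R$. If sets $U_1,U_2,\dots$ of diameters $d_1,d_2,\dots$ cover
$X_n(r)$, then
\[
\sum_i(d_i/r)^s\geq c .
\]
\end{lemma}

\begin{proof}
Since $c\leq1$, we may assume that $d_i\leq r$ for all~$i$, so that
$(d_i/r)^s\geq(d_i/r)^2$. For $n=0$ the claim then follows from
$\pi\sum d_i^2\geq\area W(r)\geq\pi r^2$.

Suppose that the claim holds for some $n$ and all $r\geq R$, and let the $U_i$ cover
$X_{n+1}(r)$. We show that each of the $N$ disks $D_a$ accounts for at least $c/N$ of the
sum. Call $U_i$ large if $d_i\geq t$.

If a large set $U_i$ meets $k$ of the disks, then these lie in a disk of radius
$d_i+2t\leq3d_i$. Comparing areas gives $kt^2\leq9d_i^2$, and hence
\begin{equation}\label{large}
\left(\frac{d_i}r\right)^s\geq\frac{kt^2}{9r^2}\geq k\,\frac cN .
\end{equation}

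Now suppose that $D_a$ meets no large set. The sets $f(U_i\cap D_a)$ cover $X_n(r_a)$,
and $\diam f(U_i\cap D_a)\leq\Lambda r_ad_i/t$ by (c) and the convexity of~$D_a$. The
induction hypothesis for $r_a$ and~\eqref{many} yield
\begin{equation}\label{small}
\sum_{i:\,U_i\cap D_a\neq\emptyset}\left(\frac{d_i}r\right)^s
\geq c\left(\frac t{\Lambda r}\right)^s\geq\frac cN .
\end{equation}
The sets in this sum are not large, so by (a) they meet no other disk. Thus no $U_i$ is
used twice when we add~\eqref{large} over all large sets and~\eqref{small} over all disks
that meet no large set. Every disk is counted at least once, so the total is at least~$c$.
\end{proof}

Let $X(r)=\bigcap_nX_n(r)$. By compactness, every open cover of $X(R)$ covers some
$X_n(R)$. Lemma~\ref{content} therefore shows that $X(R)$ has positive $s$-dimensional
Hausdorff measure.

A point $z\in X(r)$ lies in exactly one disk $D_a$ with $a\in Z(r)$, and then
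$f(z)\in X(r_a)$. So for $z\in X(R)$ there are radii $R_n$ with
\begin{equation}\label{orbit}
R_0=R,\qquad R_{n+1}>M(R_n,f)\geq2R_n,\qquad f^n(z)\in X(R_n).
\end{equation}
Hence $|f^n(z)|\geq R_n/2>1$ and $z\in I(f)$. By (d) and Lemma~\ref{julia}, also
$z\in J(f)$. Thus $\dim(I(f)\cap J(f))\geq\dim X(R)\geq s$. Letting $s\to2$ proves
Theorem~\ref{main}.\qed

\begin{remark}
By~\eqref{orbit} we have $|f^{n+1}(z)|\geq R_n\geq M^n(R,f)$ for $z\in X(R)$, where
$M^n(\cdot,f)$ is the $n$th iterate of $M(\cdot,f)$. This means that $X(R)$ lies in the
fast escaping set~\cite{RS}, which may therefore replace $I(f)$ in Theorem~\ref{main}.
\end{remark}

\begin{remark}
Theorem~\ref{main} remains true if $f$ has finite order and satisfies only the left
inequality in~\eqref{regular}. To see this we borrow from Cui~\cite{Cui} the idea of
using only points $a$ for which $|f(a)|$ is again a suitable radius.

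Choose $\varepsilon\in(0,1)$ with
$\frac{2\pi}3(1-\varepsilon)(A-1)-2\pi\varepsilon\geq2(A-1)$. Put
$\varphi(x)=\log L(e^x)$ and $h=\log(18C)$, and fix $x_0$ with $L(e^{x_0})\geq1$. As $f$
has finite order,
\[
\int_{x_0}^y\bigl(\varphi(x+h)-\varphi(x)\bigr)\,dx\leq h\,\varphi(y+h)=O(y).
\]
Call $r$ admissible if it satisfies~\eqref{doubling}. The integrand is non-negative, and
it exceeds $\log(K/12)$ when $e^x$ is not admissible. If $K$ is chosen large, then for
all large $y$ these exceptional $x\in[x_0,y]$ have measure at most $\varepsilon y$;
cf.~\cite[Lemma~4]{Hayman65}.

Let $G^*$ be the set of $z\in G$ for which $|f(z)|$ is admissible. On the segment in the
proof of Lemma~\ref{lower}, $\log|f|$ takes every value strictly between $L$ and
$L+v(2Cre^{i\theta})$. So the integral of $|f'/f|$ over the part of this segment in $G^*$
is at least $(1-\varepsilon)v(2Cre^{i\theta})-\varepsilon L$. By~\eqref{mean} and the
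choice of~$\varepsilon$, Lemma~\ref{lower} holds with $G^*$ in place of~$G$. For large
admissible~$r$, Section~\ref{conclusion} then gives
$\area(T(r,\alpha,\beta,\lambda)\cap G^*)\geq\eta r^2$. We choose $Z(r)$ in this
intersection, so that every $r_a$ is admissible, and restrict Section~\ref{secproof} to
admissible radii. Nothing else changes.
\end{remark}

\end{document}
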